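\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cP{{\cal P}}
\def\cR{{\cal R}}
\def\cT{{\cal T}}
\def\cD{{\cal D}}
\def\cZ{{\cal Z}}
\def\cQ{{\cal Q}}

\begin{document}

\title{Hidden supersymmetry of the spinless Aharonov-Bohm system: classification, bound states and exceptional superconformal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all self-adjoint extensions of the spinless Aharonov-Bohm Hamiltonian that have a hidden $N\geq2$ supersymmetry, linear or nonlinear, with supercharges of finite order in the radial derivative. For a generic flux they form two isolated points and a sphere joining the Friedrichs and Krein extensions. Every other point of the sphere has one bound state and an unbroken second order supersymmetry. Supersymmetry graded by the rotation through $\pi$ is then equivalent to scale invariance. For half-integer flux every extension is supersymmetric. There the $osp(2|2)$ symmetry of the original Aharonov-Bohm model grows to an $N=4$ superconformal symmetry $D(2,1;\mathsf a)$, whose parameter is an integral of motion, and $N=4$ is maximal.
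\end{abstract}

\section{Introduction}

A spinless charge moving around a point magnetic vortex is the basic model of the Aharonov-Bohm (AB) effect \cite{AB}, and it also describes the relative motion of two anyons \cite{anyons}. Its formal Hamiltonian is
\begin{equation}\label{H}
H_\alpha=\cP_+\cP_-=\cP_-\cP_+=-\partial_r^2-\frac1r\partial_r+\frac{J^2}{r^2}\,,\qquad
\cP_\pm=-ie^{\pm i\varphi}\Big(\partial_r\mp\frac Jr\Big),
\end{equation}
where $J=-i\partial_\varphi+\alpha$. An integer shift of the flux is a unitary transformation, so we take $0<\alpha<1$, and call the flux \emph{generic} if $\alpha\neq1/2$. The simple case of integer flux is settled at the end of Appendix A.

The operator (\ref{H}) has a $U(2)$ family of self-adjoint extensions \cite{ext,PR,Fermi}. Correa, Falomir, Jakubsk\'y and Plyushchay \cite{CFJP} discovered that three of them have a hidden, or bosonized \cite{Ply}, $N=2$ supersymmetry. Let $\cR$ be the rotation through $\pi$, and $\Pi_\pm=\frac12(1\pm\cR)$. The operators
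\begin{equation}\label{Qold}
Q^{AB}=\cP_+\Pi_++\cP_-\Pi_-\,,\qquad \tilde Q=\cP_+\Pi_-+\cP_-\Pi_+
\end{equation}
anticommute with $\cR$ and square to $H_\alpha$. The first is a supercharge of the original model $H_\alpha^{AB}$, whose wave functions are regular. The second serves two singular models, $H_\alpha^0$ and $H_\alpha^\pi$. In each case the supersymmetry combines with the conformal symmetry \cite{Jackiw} into $osp(2|2)$.

This structure was later embedded in the spin-$1/2$ problem, where second order supercharges also appear \cite{CFJP2}, and derived from it by a nonlocal unitary transformation \cite{JNP}. These works involve the same three extensions. To our knowledge, three questions raised in \cite{CFJP} have remained open. Is hidden supersymmetry tied to scale invariance, as conjectured there? Can extensions with bound states have a nonlinear supersymmetry \cite{AIS,Ply}? How much of the $U(2)$ family is supersymmetric at half-integer flux?

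We answer these questions by classifying the supersymmetric extensions. Let $H$ be any extension, and $\cD^\infty=\bigcap_m\cD(H^m)$. Let $\cT\subset\cD^\infty$ consist of the finite sums $\sum_lf_l(r)e^{il\varphi}$ with $f_l\in C_0^\infty(0,\infty)$. By a \emph{hidden supersymmetry of order $n$} we mean $N\geq2$ symmetric operators $Q_a:\cD^\infty\to\cD^\infty$ such that
\begin{equation}\label{susy}
[H,Q_a]=0\,,\qquad \{Q_a,Q_b\}=2\delta_{ab}P(H)\,,
\end{equation}
where $P$ is a real polynomial of degree $n\geq1$. We require them to be \emph{radially local}:
\begin{equation}\label{local}
Q_a\big(f(r)e^{il\varphi}\big)=\sum_{l'}\big((Q_a)_{l'l}f\big)(r)\,e^{il'\varphi},\qquad f\in C_0^\infty(0,\infty),
\end{equation}
where each $(Q_a)_{l'l}$ is a differential operator with smooth coefficients on $r>0$.

Some such condition is needed. The continuous spectrum has infinite multiplicity, so the spectral theorem alone would solve (\ref{susy}) for every extension. Condition (\ref{local}) allows arbitrary nonlocality in the angle, and includes all differential operators combined with rotations and reflections. For superconformal symmetry it will turn out to hold automatically. Our non-existence results assume no grading operator, whereas all the supercharges we construct have one.

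The outcome is collected in the table. The extensions $H_\alpha(z)$ are defined in (\ref{bcz}), and the parameters $\lambda_i$ in (\ref{Robin}). In the table $\lambda$, $\lambda_1$, $\lambda_2$ are finite.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
flux & extension & least $n$ & $P(H)$ & largest $N$ for $n=1$\\ \hline
generic & $H_\alpha^{AB}$, $H_\alpha^0$, $H_\alpha^\pi$ & 1 & $H$ & 2\\
generic & $H_\alpha(z)$, $z\in\C$ & 2 & $H(H+|z|^2)$ & --\\
generic & all others & none & -- & --\\ \hline
$1/2$ & $(\infty,\infty)$, i.e.\ $H^{AB}_{1/2}$ & 1 & $H$ & 4\\
$1/2$ & $(\lambda,\infty)$ & 1 & $H+\lambda^2$ & 2\\
$1/2$ & $(\lambda_1,\lambda_2)$ & 2 & $(H+\lambda_1^2)(H+\lambda_2^2)$ & --\\ \hline
\end{tabular}
\end{center}

Ref.~\cite{CFJP} established the existence of $N=2$ supersymmetry in the first and fourth rows, and in the fifth for $\lambda=0$.

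The plan of the paper is the following. Section \ref{sec:bc} reduces the question of domains to linear algebra. Section \ref{sec:sphere} constructs the sphere of supersymmetric extensions, and Section \ref{sec:generic} shows that the list for generic flux is complete. Half-integer flux is treated in Section \ref{sec:half}. Section \ref{sec:linear} determines where the supersymmetry can be linear, and Section \ref{sec:conf} is devoted to superconformal symmetry. The last section interprets the results in terms of scattering and anyons. The technical proofs are in two Appendices.

\section{Boundary conditions and supercharges}\label{sec:bc}

We first recall the description of the extensions \cite{ext,PR,Fermi}. Write $j=l+\alpha$, and let $h_l$ be the radial part of (\ref{H}) in the partial wave $l$. It is essentially self-adjoint except in the two \emph{critical} waves $l=0,-1$. In these, a function of the maximal domain behaves at the origin as
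\begin{equation}\label{bv}
\psi_l(r)=v_l^+\frac{i^{l}(r/2)^{j}}{\Gamma(1+j)}+v_l^-\frac{i^{-l}(r/2)^{-j}}{\Gamma(1-j)}+o(r^{|j|})\,.
\end{equation}
Put $v^\pm=(v_0^\pm,v_{-1}^\pm)\in\C^2$. With this normalization the boundary form of two functions with data $v$ and $w$ is
$$
4\sin\pi\alpha\,\big(\langle v^-,w^+\rangle-\langle v^+,w^-\rangle\big).
$$
The self-adjoint extensions are given by the conditions $(v^+,v^-)\in\Lambda$, where $\Lambda\subset\C^2\oplus\C^2$ is a \emph{Lagrangian plane}, that is, a two-dimensional subspace on which this form vanishes. On such a plane the map $v^++iv^-\mapsto v^+-iv^-$ is a unitary operator in $\C^2$. Diagonalizing it, we get a basis of the plane of the form
\begin{equation}\label{normal}
(s_1e_1,\,t_1e_1),\quad (s_2e_2,\,t_2e_2),\qquad \langle e_i,e_{i'}\rangle=\delta_{ii'},\quad s_i,t_i\in\R .
\end{equation}

For a complex energy $E=k^2\neq0$, the partial wave solutions of $H_\alpha\psi=E\psi$ are
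\begin{equation}\label{u}
u_l^\pm=i^{\pm l}{\cal J}_{\pm(l+\alpha)}(kr)\,e^{il\varphi}.
\end{equation}
The recurrence relations of the Bessel functions give the same formulas for both families,
\begin{equation}\label{shift}
\cP_+u_l^\pm=k\,u_{l+1}^\pm\,,\qquad \cP_-u_l^\pm=k\,u_{l-1}^\pm\,.
\end{equation}
We call a finite sum $\sum_l(x_l^+u_l^++x_l^-u_l^-)$ \emph{admissible} if it is square integrable near the origin and obeys the boundary condition. Explicitly,
\begin{equation}\label{adm}
x_l^-=0\ \ (l\geq1),\qquad x_l^+=0\ \ (l\leq-2),\qquad (v^+,v^-)\in\Lambda\ \ \mbox{for}\ \ v_l^\pm=k^{\pm(l+\alpha)}x_l^\pm .
\end{equation}

At $\alpha=1/2$ we shall also use the twisted reflection of \cite{CFJP},
\begin{equation}\label{T}
T\psi(r,\varphi)=e^{-i\varphi}\psi(r,-\varphi)\,,\qquad T\cP_\pm T=\cP_\mp\,,\qquad \{T,\cR\}=\{T,J\}=0\,.
\end{equation}
It is a unitary involution that exchanges the waves $l$ and $-l-1$.

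The analysis rests on two facts, proved in Appendix A.

\medskip
\noindent\textbf{(I)} \emph{Every differential operator $L$ with smooth coefficients such that $h_{l'}L=Lh_l$ is a linear combination of the radial parts of $\cP_\pm^{|l'-l|}H_\alpha^m$ and, if $\alpha=1/2$, of $T\cP_\pm^{|l'+l+1|}H_\alpha^m$. Here $m\geq0$, and the sign is the one that leads from $l$ to $l'$.}

\medskip
\noindent\textbf{(II)} \emph{The supercharges of a hidden supersymmetry of order $n$ are essentially self-adjoint. Their matrix elements have order at most $n$, they preserve $\cT$, and as differential expressions they map admissible solutions to admissible solutions. Conversely, let radially local symmetric operators $\cT\to\cT$ satisfy (\ref{susy}) on $\cT$ and preserve admissibility for all complex $E\neq0$. Then they extend to a hidden supersymmetry of $H$.}
\medskip

For generic flux, (I) and (\ref{shift}) show that a supercharge acts on the sequences $x^+$ and $x^-$ by one and the same band matrix,
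\begin{equation}\label{M}
x^\pm\mapsto M_a(k)\,x^\pm,\qquad M_a(k)_{l'l}=k^{|l'-l|}\times(\mbox{a polynomial in }k^2).
\end{equation}

\section{Nonlinear supersymmetry and bound states}\label{sec:sphere}

In this section $\alpha\in(0,1)$ is arbitrary. Each subspace $V\subset\C^2$ defines a Lagrangian plane by
\begin{equation}\label{V}
v^+\in V\,,\qquad v^-\in V^\perp .
\end{equation}
We show that all these extensions are supersymmetric.

The three known models are of this type. The line $V=\C(1,0)$ gives $H_\alpha^{AB}$. Its admissible solutions are spanned by $u_l^+$, $l\geq0$, and $u_l^-$, $l\leq-1$. Both sets are preserved by $Q^{AB}$, which pairs the waves $2m$ and $2m+1$. The subspaces $V=\{0\}$ and $V=\C^2$ give $H_\alpha^0$ and $H_\alpha^\pi$. Here the border between the two sets is moved by one step, and the pairing of $2m-1$ with $2m$ made by $\tilde Q$ respects it.

The remaining subspaces are the lines $V=\C(\bar z,-1)$. We denote the corresponding extensions by $H_\alpha(z)$; their boundary conditions are
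\begin{equation}\label{bcz}
v_0^+=-\bar z\,v_{-1}^+\,,\qquad v_{-1}^-=z\,v_0^-\,,\qquad z\in\C .
\end{equation}
Together with the Friedrichs extension $H_\alpha^{AB}=H_\alpha(\infty)$ they fill a sphere. The opposite pole $z=0$ is the Krein extension $H_\alpha^K$, in which both critical waves are purely singular. By (\ref{adm}), the admissible solutions of $H_\alpha(z)$ in the critical waves are spanned by
\begin{equation}\label{phis}
\phi^+=\bar z\,u_0^+-k\,u_{-1}^+\,,\qquad \phi^-=k\,u_0^-+z\,u_{-1}^-\,.
\end{equation}

The rotation $\cR$ changes $z$ to $-z$, so it cannot grade these systems when $z\neq0$. We use quarter turns instead:
\begin{equation}\label{Sigma}
\Sigma\psi(r,\varphi)=\frac{1+i}2\,\psi\Big(r,\varphi+\frac\pi2\Big)+\frac{1-i}2\,\psi\Big(r,\varphi-\frac\pi2\Big),\qquad \rho=\Sigma\cR .
\end{equation}
On the waves $l=0,1,2,3$ mod $4$, the operator $\Sigma$ takes the values $(1,-1,-1,1)$, and $\rho$ the values $(1,1,-1,-1)$. Since $\Sigma=1$ on both critical waves, it commutes with every extension. Consider the symmetric operator
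\begin{equation}\label{Qz}
\cQ_z=z\,\cP_+\Pi_++\bar z\,\cP_-\Pi_-+\cR\Big(\cP_+^2\,\frac{1-\rho}2+\cP_-^2\,\frac{1+\rho}2\Big).
\end{equation}
It preserves each quartet of waves $(4m-2,4m-1,4m,4m+1)$, and acts there on the solutions (\ref{u}) by the matrix
\begin{equation}\label{Mz}
M(k)=k\begin{pmatrix}0&\bar z&k&0\\ z&0&0&-k\\ k&0&0&\bar z\\ 0&-k&z&0\end{pmatrix},\qquad M(k)^2=k^2(k^2+|z|^2).
\end{equation}
This matrix anticommutes with $\Sigma={\rm diag}(-1,1,1,-1)$. An operator built from $\cP_\pm$ and rotations is determined by its matrix $M(k)$. Hence $Q_1=\cQ_z$ and $Q_2=i\Sigma\cQ_z$ satisfy on $\cT$
\begin{equation}\label{algz}
\{Q_a,Q_b\}=2\delta_{ab}\,H\,(H+|z|^2)\,,\qquad \{\Sigma,Q_a\}=0\,.
\end{equation}

It remains to check admissibility. In a quartet with $m\neq0$ the admissible solutions are all the $u_l^+$ or all the $u_l^-$, and they are preserved. In the quartet $m=0$,
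\begin{equation}
\begin{array}{ll}
\cQ_zu_1^+=k\,\phi^+,\qquad &\cQ_z\phi^+=k(k^2+|z|^2)\,u_1^+,\\[3pt]
\cQ_zu_{-2}^-=k\,\phi^-,&\cQ_z\phi^-=k(k^2+|z|^2)\,u_{-2}^-\,.
\end{array}
\end{equation}
By (II), (\ref{algz}) is a hidden supersymmetry of $H_\alpha(z)$.

A bound state of energy $-\kappa^2$ must have the form $d_0K_\alpha(\kappa r)+d_{-1}K_{1-\alpha}(\kappa r)e^{-i\varphi}$, where $K_\nu$ is the Macdonald function. Up to a common factor its boundary values are $v_l^\pm=\mp i^{\pm l}\kappa^{\pm(l+\alpha)}d_l$. Conditions (\ref{bcz}) become $\kappa d_0=i\bar zd_{-1}$ and $i\kappa d_{-1}=zd_0$. For $z\neq0$ there is therefore exactly one bound state,
\begin{equation}\label{bound}
\psi_z=K_\alpha(|z|r)-i\frac z{|z|}K_{1-\alpha}(|z|r)\,e^{-i\varphi},\qquad E=-|z|^2 .
\end{equation}
By (\ref{algz}) both supercharges annihilate it.

Thus \emph{every $H_\alpha(z)$ has a hidden $N=2$ supersymmetry of second order. For $z\neq0$ it is unbroken, with the singlet ground state (\ref{bound}).} As $z\to+\infty$ this level goes to $-\infty$, and the expression $\cQ_z/z$ tends to $Q^{AB}$.

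\section{Generic flux and scale invariance}\label{sec:generic}

Let $\alpha\neq1/2$, and suppose that the extension defined by $\Lambda$ has a hidden supersymmetry of some order. We prove that $\Lambda$ has the form (\ref{V}).

Take $k>0$ with $P(k^2)\neq0$. The matrices $M_1(k)$ and $M_2(k)$ of (\ref{M}) are then invertible and anticommute. Let $\Lambda_k$ be the plane of critical coefficients $(x^+,x^-)$ allowed by (\ref{adm}). The rescaling by $k^{\pm(l+\alpha)}$ preserves the boundary form, so $\Lambda_k$ is Lagrangian and has a basis (\ref{normal}).

Assume that $s_1t_1\neq0$, and consider the space of finite sequences
\begin{equation}\label{X}
X=\Big\{x:\ \sum_lx_l\,(s_1u_l^++t_1u_l^-)\ \mbox{ is admissible}\Big\}.
\end{equation}
By (II) and (\ref{M}) it is invariant under $M_1(k)$ and $M_2(k)$. By (\ref{adm}) its elements vanish outside the critical waves. If $s_1:t_1\neq s_2:t_2$, then $X=\C e_1$. This is impossible, because invertible operators on a one-dimensional space do not anticommute. The same reasoning applies if $s_2t_2\neq0$.

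Two options remain. Either $s_1t_1=s_2t_2=0$, or $\Lambda_k$ is given by $x^+=\theta x^-$ with a real number $\theta\neq0$. In the second case $\Lambda$ is given by
$$
v_0^+=\theta k^{2\alpha}v_0^-\,,\qquad v_{-1}^+=\theta k^{2\alpha-2}v_{-1}^-\,.
$$
The ratio of these two coefficients is $k^2$, while $\Lambda$ does not depend on $k$. So the second case occurs for at most one $k$, and we may choose another. Then $\Lambda_k$, and with it $\Lambda$, is spanned by vectors in which one of the two components vanishes. A Lagrangian plane with this property has the form (\ref{V}).

Combining this with Section \ref{sec:sphere}, we obtain the classification. \emph{For generic flux, an extension has a hidden supersymmetry if and only if it is $H_\alpha^0$, $H_\alpha^\pi$, or $H_\alpha(z)$ with $z\in\C\cup\{\infty\}$.}

We turn to scale invariance. A dilatation by a factor $\mu$ multiplies $v_l^\pm$ by $\mu^{\pm(l+\alpha)}$. For generic flux the four exponents differ, so an invariant plane is spanned by two coordinate axes. Four such planes are Lagrangian. They give $H_\alpha^{AB}$, $H_\alpha^0$, $H_\alpha^\pi$ and $H_\alpha^K$, the four homogeneous rotationally invariant extensions of \cite{BDG}. These are also exactly the supersymmetric extensions that commute with $\cR$, since $\cR$ acts on the sphere as $z\to-z$.

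The first three have supercharges that anticommute with $\cR$. For the fourth we take
\begin{equation}\label{QK}
Q^K=\cP_+^3\Pi_-+\cP_-^3\Pi_+\,,\qquad (Q^K)^2=H_\alpha^3\,,\qquad \{Q^K,\cR\}=0\,.
\end{equation}
The admissible solutions of $H_\alpha^K$ are spanned by $u_l^+$ with $l\in\{-1,1,2,3,\dots\}$ and $u_l^-$ with $l\in\{0,-2,-3,\dots\}$. The operator $Q^K$ pairs each odd $l$ with $l+3$. The pairs $(-1,2),(1,4),(3,6),\dots$ exhaust the first set, and $(-3,0),(-5,-2),\dots$ exhaust the second. By (II), $Q^K$ and $i\cR Q^K$ are supercharges of $H^K_\alpha$.

The conjecture of \cite{CFJP} therefore holds in the following form. \emph{For generic flux, an extension has a hidden supersymmetry graded by $\cR$ if and only if it is scale invariant.} The systems $H_\alpha(z)$ with $z\neq0,\infty$ show that the condition on the grading cannot be dropped.

\section{Half-integer flux}\label{sec:half}

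Set $\alpha=1/2$, and describe the critical waves by $f=(f_1,f_2)=\sqrt r\,(\psi_0,\psi_{-1})$. The Hamiltonian acts on $f$ as $-\partial_r^2$, and the boundary form is proportional to $\langle f(0),g'(0)\rangle-\langle f'(0),g(0)\rangle$. The operators $T$, $iT\cR$, $\cR$ act on $f$ as the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. As noted in \cite{CFJP}, they generate an $SU(2)$ that commutes with the formal Hamiltonian. It also preserves radial locality. By (\ref{normal}), applied to $(f(0),f'(0))$, this group brings any boundary condition to the form
\begin{equation}\label{Robin}
f_i'(0)=\lambda_if_i(0)\,,\qquad \lambda_i\in\R\cup\{\infty\},\quad i=1,2,
\end{equation}
where $\lambda_i=\infty$ means $f_i(0)=0$. The unordered pair $(\lambda_1,\lambda_2)$ is determined by the extension. It is $(\infty,\infty)$ for $H^{AB}_{1/2}$, and $(0,\infty)$ for all the other supersymmetric systems found in \cite{CFJP}. Each negative $\lambda_i$ gives a bound state $f_i=e^{\lambda_ir}$ of energy $-\lambda_i^2$.

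The critical waves thus behave as a particle on a line with a point interaction. Supersymmetry in that setting has been studied in \cite{UT,NST,CP,Wiese}, and the Darboux transformation between Robin and Dirichlet conditions used below is standard there. We need to extend it to all partial waves. This is done by the operator
\begin{equation}\label{d}
d=iT\tilde Q\,,\qquad d^\dagger=-d\,,\qquad d^2=-H_{1/2}\,,\qquad [d,T]=[d,\cR]=[d,\Sigma]=0\,.
\end{equation}
These formal relations hold because $T$, $\tilde Q$ and $\Sigma$ commute with each other, while $T$ and $\tilde Q$ both anticommute with $\cR$. On the critical waves $\tilde Q$ acts as $-i\sigma_1\partial_r$, so $d$ acts on $f$ as $\partial_r$. On the other waves $d$ maps regular solutions to regular ones.

Put $L_\lambda=d-\lambda$ for finite $\lambda$, and $L_\infty=1$. For finite $\lambda$ we have $L_\lambda^\dagger L_\lambda=H_{1/2}+\lambda^2$. The operator $L_\lambda$ turns a solution with $f'(0)=\lambda f(0)$ into one that vanishes at the origin. Conversely, a solution $g$ with $g(0)=0$ also has $g''(0)=0$, so that $f=L_\lambda^\dagger g=-g'-\lambda g$ obeys $f'(0)=\lambda f(0)$. Hence $A=L_{\lambda_2}^\dagger L_{\lambda_1}$ carries solutions obeying the first condition in (\ref{Robin}) to solutions obeying the second, and $A^\dagger$ does the opposite. The symmetric operator
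\begin{equation}\label{Qhalf}
\cQ=T\big(A\,\Pi_++A^\dagger\Pi_-\big)\,,\qquad \cQ^2=\prod_{\lambda_i\neq\infty}(H+\lambda_i^2)\,,\qquad \{\cQ,\cR\}=0\,,
\end{equation}
therefore preserves admissibility. If at least one $\lambda_i$ is finite, (II) shows that $\cQ$ and $i\cR\cQ$ generate a hidden supersymmetry. They annihilate all bound states. The remaining case is $H_{1/2}^{AB}$, with the supercharge $Q^{AB}$.

We conclude that \emph{at half-integer flux the whole $U(2)$ family has a hidden $N=2$ supersymmetry of order at most two.}

When $\lambda_1=\lambda_2=\lambda$ is finite, (\ref{Qhalf}) is just the reflection $T$ multiplied by $H+\lambda^2$. These systems have more interesting supercharges as well. Let $Q_1,\dots,Q_4$ be the supercharges of $H^{AB}_{1/2}$ given in (\ref{Q4}) below. Then the operators $L_\lambda^\dagger Q_aL_\lambda$ preserve admissibility and anticommute with $\Sigma$. They generate an $N=4$ supersymmetry with $P(H)=H(H+\lambda^2)^2$.

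\section{Linear supersymmetry}\label{sec:linear}

We now find which extensions allow $n=1$, and how large $N$ can then be. The flux is again any $\alpha\in(0,1)$. Since $P(H)\geq0$, we may rescale the supercharges so that $P(H)=H+c$. By (I) and (II),
$$
Q_a=-iB_a\partial_r+(\mbox{terms without derivative}),\qquad \{B_a,B_b\}=2\delta_{ab}\,,
$$
with constant Hermitian matrices $B_a$. They link the waves $l$ and $l'$ only if $|l'-l|=1$ or, for $\alpha=1/2$, $|l'+l+1|=1$. In particular the critical pair $\{0,-1\}$ is linked only to itself and to the pair $\{1,-2\}$, and there are no links inside the latter pair.

Let $b_a$ be the $2\times2$ block of $B_a$ inside the critical pair, and $C_a$ the block leading from it to $\{1,-2\}$. For generic flux $b_a$ is off-diagonal and $C_a$ is diagonal. For a unit vector $t\in\R^N$ put $b=\sum t_ab_a$ and $C=\sum t_aC_a$. The identity $(\sum t_aB_a)^2=1$ gives
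\begin{equation}
b^2+C^\dagger C=1\,,\qquad Cb=0\,.
\end{equation}
Hence $b^3=b$. The rank of $b$ equals ${\rm tr}\,b^2$, so by continuity it does not depend on $t$. It cannot be one, for then ${\rm tr}\,b=\pm1$ for all $t$, whereas this linear function vanishes on some unit vector. Two cases are left.

\medskip
\emph{Rank zero.} Here $C$ is unitary. By (I), the matrix elements leading from $\{1,-2\}$ to the critical pair are the entries of $C^\dagger$ times $-i(\partial_r+|j|/r)$. This operator maps ${\cal J}_{|j|}$ to a multiple of ${\cal J}_{|j|-1}$. Since $C$ is invertible, both regular critical solutions must be admissible, and $H=H_\alpha^{AB}$.

Unitarity of $C$ for all $t$ implies that the $N-1$ matrices $C_1^\dagger C_a$, $a\geq2$, anticommute and square to $-1$. There are at most three such $2\times2$ matrices, and at most one if they are diagonal. Thus $N\leq4$, and $N=2$ for generic flux.

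\medskip
\emph{Rank two.} Here $C=0$, and the supercharges preserve the critical pair. They act on it as $b_ap+A_a$, with constant Hermitian $A_a$. For $\alpha=1/2$, $p=-i\partial_r$ acts on $f$. For generic flux we use the matrices (\ref{M}), so that $p=k$ and $A_a$ is diagonal. The superalgebra requires
$$
\{b_a,b_b\}=2\delta_{ab}\,,\qquad \{b_a,A_b\}+\{b_b,A_a\}=0\,,\qquad \{A_a,A_b\}=2c\,\delta_{ab}\,.
$$
The matrices $b_1$, $b_2$ and $b'=-ib_1b_2$ multiply like the Pauli matrices. The second relation gives $A_1=mb_2+m_1b'$ and $A_2=-mb_1+m_2b'$ with real coefficients. The third gives $m_1m_2=0$ and $m_1^2=m_2^2$. Therefore, on the critical pair,
\begin{equation}\label{rank2}
Q_1=b_1p+mb_2\,,\quad Q_2=b_2p-mb_1\,,\quad c=m^2,\quad Q_1Q_2=ib'(H+m^2)\,.
\end{equation}

For generic flux $N=2$, because three off-diagonal $b_a$ cannot anticommute. The matrix $A_1=mb_2$ is both diagonal and off-diagonal, so $m=0$. By Section \ref{sec:generic} the extension has the form (\ref{V}). The critical vectors $x$ for which $\sum x_lu_l^+$ is admissible form a subspace of dimension $\dim V$. It is invariant under $b_1$ and $b_2$, which generate all $2\times2$ matrices. Hence $V=\{0\}$ or $\C^2$, and $H=H_\alpha^0$ or $H_\alpha^\pi$.

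For $\alpha=1/2$, suppose that $N\geq3$. Applying (\ref{rank2}) to the pairs $(1,2)$ and $(1,3)$, we find that $A_1$ is proportional to both $b_2$ and $b_3$. Then $c=0$, all $A_a$ vanish, and $Q_1Q_2Q_3=\pm ip^3$. So $p$ preserves the admissible critical solutions of energy $k^2>0$, and has an eigenvector $f=e^{\pm ikr}f(0)$ among them. The boundary form does not vanish on such a function. This contradiction shows that $N=2$.

We may now rotate $(b_1,b_2,b')$ into $(\sigma_1,\sigma_2,\sigma_3)$. By (\ref{rank2}), $\sigma_3$ preserves the boundary condition, which therefore has the form (\ref{Robin}). The supercharge $Q_1$ maps $(f_1,0)$ to $(0,-ig)$ with $g=f_1'-mf_1$. If $\lambda_1$ is finite, then
$$
\big(g(0),\,g'(0)\big)=f_1(0)\,\big(\lambda_1-m,\,-E-m\lambda_1\big).
$$
This obeys an energy independent condition only if $\lambda_1=m$ and $\lambda_2=\infty$. If $\lambda_1=\infty$, then $g'(0)=-mg(0)$, so that $\lambda_2=-m$. In either case exactly one parameter is finite, and its square is $c$.

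\medskip
This completes the proof of the table. \emph{For generic flux only $H_\alpha^{AB}$, $H_\alpha^0$ and $H_\alpha^\pi$ have a linear supersymmetry. For $\alpha=1/2$ it exists exactly when some $\lambda_i=\infty$, and for the pair $(\lambda,\infty)$ with finite $\lambda$ necessarily $c=\lambda^2$. In all these cases $N=2$, except for $H_{1/2}^{AB}$, where $N\leq4$.}

\section{Exceptional superconformal symmetry}\label{sec:conf}

The bound $N=4$ is attained. Let $H=H^{AB}_{1/2}$. The involutions $T$ and $\rho$ anticommute with each other, and both commute with $Q^{AB}$ and $\Sigma$. Hence
$$
\tau_1=T\,,\qquad \tau_2=iT\rho\,,\qquad \tau_3=\rho
$$
multiply like the Pauli matrices and commute with $H$, $Q^{AB}$ and $\Sigma$. Since $\Sigma$ anticommutes with $Q^{AB}$, the operators
\begin{equation}\label{Q4}
Q_i=i\Sigma\tau_iQ^{AB}\quad(i=1,2,3),\qquad Q_4=Q^{AB}
\end{equation}
satisfy $\{Q_a,Q_b\}=2\delta_{ab}H$ and are odd with respect to $\Sigma$. They preserve admissibility, so they form a hidden $N=4$ supersymmetry. The two supercharges of \cite{CFJP} are $Q_4$ and $Q_3=i\cR Q^{AB}$.

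To add the conformal generators we separate the radial variable. Define
\begin{equation}
\begin{array}{c}
\gamma_4=e^{i\varphi}\Pi_++e^{-i\varphi}\Pi_-\,,\qquad \gamma_i=i\Sigma\tau_i\gamma_4\,,\\[4pt]
p_r=-i\big(\partial_r+\frac1{2r}\big),\qquad \cZ=\rho\,\big(J+\frac12\cR\big).
\end{array}
\end{equation}
The $\gamma_a$ are Hermitian, anticommute with $\Sigma$, and obey $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. Their products are $\gamma_i\gamma_{i'}=\tau_i\tau_{i'}$ and $\gamma_i\gamma_4=i\Sigma\tau_i$. They preserve the subspace ${\cal H}_m$ of the four waves with $|j|=2m+\frac12$ or $2m+\frac32$, $m=0,1,\dots$ On ${\cal H}_m$ we have $\cZ=(-1)^m(2m+1)$, so $\cZ$ commutes with all the generators below.

By (\ref{H}), $Q^{AB}=-i\gamma_4(\partial_r-J\cR/r)$, and $J\cR+\frac12=\cZ\Sigma$. At time zero the generators are
\begin{equation}\label{gens}
\begin{array}{c}
\displaystyle Q_a=\gamma_a\Big(p_r+\frac{i\cZ\Sigma}r\Big),\qquad S_a=\gamma_a\,r\,,\qquad K=\frac{r^2}2\,,\qquad D=-\frac14\{r,p_r\}\,,\\[9pt]
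\displaystyle I_{ab}^\pm=-\frac i8\,[\gamma_a,\gamma_b]\,(1\pm\Sigma)\,.
\end{array}
\end{equation}
Conjugation by $e^{-itH}$ turns them into integrals of motion. From the products of the $\gamma_a$ we see that $I^+_{ab}$ and $I^-_{ab}$ are the self-dual and anti-self-dual parts of $-\frac i4[\gamma_a,\gamma_b]$, with $\epsilon_{1234}=1$. They span two commuting $su(2)$ algebras, with generators $\frac14\tau_i(1\pm\Sigma)$, and commute with $H$, $D$ and $K$.

The mixed anticommutator follows from
$$
Q_aS_b=\gamma_a\gamma_b\,(p_rr-i\cZ\Sigma)\,,\qquad S_bQ_a=\gamma_b\gamma_a\,(rp_r+i\cZ\Sigma)\,,
$$
and $[p_r,r]=-i$. The remaining relations follow from homogeneity in $r$ and from the Clifford algebra. Altogether, the nonzero brackets are
\begin{equation}\label{D21}
\begin{array}{c}
\{Q_a,Q_b\}=2\delta_{ab}H\,,\qquad \{S_a,S_b\}=4\delta_{ab}K\,,\\[4pt]
\{Q_a,S_b\}=-4\delta_{ab}D+2(1+2\cZ)\,I_{ab}^++2(1-2\cZ)\,I_{ab}^-\,,\\[4pt]
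[Q_a,K]=-iS_a\,,\quad [S_a,H]=2iQ_a\,,\quad [Q_a,D]=\frac i2Q_a\,,\quad [S_a,D]=-\frac i2S_a\,,\\[4pt]
[I^\pm_{ab},Y_c]=\frac i2\,(\delta_{ac}Y_b-\delta_{bc}Y_a\pm\epsilon_{abcd}Y_d)\,,\qquad Y=Q,\,S\,,\\[4pt]
[D,K]=iK\,,\qquad [H,K]=4iD\,,\qquad [H,D]=iH\,,
\end{array}
\end{equation}
together with those of the two $su(2)$ algebras. Appendix B gives a common invariant domain on which these relations hold and all generators are essentially self-adjoint.

With $\mathsf a=\cZ-\frac12$, the three coefficients in $\{Q_a,S_b\}$ are in the ratio $1:-(1+\mathsf a):\mathsf a$. These are the relations of the exceptional superalgebra $D(2,1;\mathsf a)$ \cite{FIL}. The values $\mathsf a$ and $-1-\mathsf a$ differ only by an exchange of the two $su(2)$ factors. Hence \emph{the original AB model at half-integer flux has a hidden $N=4$ superconformal symmetry, which acts on ${\cal H}_m$ as $D(2,1;2m+\frac12)$.}

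For a fixed numerical value of $\cZ$, (\ref{gens}) is the known matrix model of a particle with four fermionic variables \cite{FIL,CHT}. Here these variables are supplied by the angle of a scalar particle, and infinitely many values of the parameter occur in one system. A different nonlinear version of $D(2,1;\mathsf a)$ was found for a particle with spin in a dyon background \cite{PW}.

This superconformal symmetry is the largest possible, even if radial locality is not assumed. Let $N\geq2$ symmetric operators $Q_a:\cD^\infty\to\cD^\infty$ satisfy (\ref{susy}) with $P(H)=H$, for some flux and extension. The superconformal relations $[Q_a,K]=-iS_a$ and $[S_a,K]=0$ require
\begin{equation}\label{double}
[[Q_a,r^2],r^2]=0\,,
\end{equation}
which we impose only on matrix elements between vectors of $\cT$. Appendix B shows that (\ref{double}) implies (\ref{local}), so Section \ref{sec:linear} applies with $c=0$. Thus \emph{the only extensions with $N\geq2$ superconformal symmetry are $H_\alpha^{AB}$, $H_\alpha^0$, $H_\alpha^\pi$ and, for $\alpha=1/2$, the $SU(2)$ images of the last two. The largest $N$ is four for $H_{1/2}^{AB}$ and two for all the others.}

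\section{Discussion and outlook}

For generic flux the classification can be read off from the scattering data. Normalize the amplitudes so that the free scattering matrix is the identity. By the asymptotics of the Bessel functions, a solution with coefficients $x^\pm$ has the incoming amplitudes $e^{i\pi\alpha/2}x^++e^{-i\pi\alpha/2}x^-$ and the outgoing amplitudes $e^{-i\pi\alpha/2}x^++e^{i\pi\alpha/2}x^-$. The noncritical waves thus give the eigenvalues $e^{\pm i\pi\alpha}$. The basis (\ref{normal}) of $\Lambda_k$ gives two more,
$$
\frac{s_i\,e^{-i\pi\alpha/2}+t_i\,e^{i\pi\alpha/2}}{s_i\,e^{i\pi\alpha/2}+t_i\,e^{-i\pi\alpha/2}}\,,\qquad i=1,2,
$$
which equal $e^{\pm i\pi\alpha}$ exactly when $s_it_i=0$. Therefore \emph{for generic flux an extension is supersymmetric if and only if its scattering matrix has no eigenvalues other than $e^{\pm i\pi\alpha}$.} It is enough to test this at one energy. The space (\ref{X}) is the eigenspace of an extra eigenvalue, and the obstruction of Section \ref{sec:generic} is that its states have no superpartners.

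The extensions that commute with $\cR$ split into two systems of two anyons, one built on bosons and one on fermions \cite{CFJP}. For generic flux, such a pair is supersymmetric exactly when both contact interactions are scale invariant. The cubic supercharge (\ref{QK}) supplies the case missing from \cite{CFJP}, in which both interactions are present. The second order supercharges of $H_\alpha^K$, obtained from (\ref{Qz}) at $z=0$, commute with $\cR$. They act within each of these two anyon systems separately.

The bounds on $N$ are specific to $n=1$. For $H_\alpha^{AB}$, divide the waves into blocks of $2^m$ consecutive ones, with a block starting at $l=0$. In each block choose $2m$ Hermitian gamma matrices that anticommute with $\cR$, and multiply them by $k^n$, $n=2^m-1$. The resulting matrices have the form (\ref{M}) and preserve admissibility, so they give $N=2m$ with $P(H)=H^n$. We have not determined the largest $N$ for a given $n\geq2$.

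Two further problems lie outside our analysis. One is to allow the right hand side of (\ref{susy}) to depend on other integrals besides $H$. The other is the case of several vortices, where the partial wave decomposition is not available.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A}

\textit{\textbf{Proof of (I)}}. Statements of this kind are classical for Bessel operators, and we give a direct argument. Let $L\neq0$ have order $m$. The terms of order $m+1$ in $h_{l'}L=Lh_l$ show that its leading coefficient is constant. Hence the intertwiners of order at most $m$ form a finite-dimensional space, to which each order contributes at most one dimension.

Dilatations act on this space. They multiply the leading coefficient of an operator of order $m'$ by the $m'$-th power of the scale factor. These eigenvalues are distinct, so the space has a basis of homogeneous operators, one for each order that occurs. A homogeneous intertwiner of order $m$ acts as $r^s\mapsto w(s)r^{s-m}$, where $w$ is a polynomial of degree $m$. With $j'=l'+\alpha$, the intertwining relation reads
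\begin{equation}\label{roots}
w(s-2)\,(s-j)(s+j)=w(s)\,(s-m-j')(s-m+j')\,.
\end{equation}

Sort the roots of both sides into classes modulo $2\Z$. The polynomials $w(s)$ and $w(s-2)$ have equally many roots in each class. Hence, for some sign $\varepsilon$, the number $m+\varepsilon j'$ lies in the class of $j$, and $m-\varepsilon j'$ in that of $-j$. These two classes differ, because $j\notin\Z$. Let $n_\pm$ be the numbers of roots of $w$ in them. Summing the roots of both sides of (\ref{roots}) within each class, we get
$$
m+\varepsilon j'-j=2n_+\,,\qquad m-\varepsilon j'+j=2n_-\,.
$$
So $m-|j-\varepsilon j'|$ is even and non-negative. For $\varepsilon=1$ we have $|j-j'|=|l'-l|$. The sign $\varepsilon=-1$ requires $j+j'\in\Z$, that is $\alpha=1/2$, and then $|j+j'|=|l'+l+1|$. In either case one of the operators listed in (I) has order $m$. Subtracting a multiple of it lowers the order of $L$, and (I) follows by induction.

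\medskip
\textit{\textbf{Proof of (II), direct part}}. Let $Q$ be one of the supercharges. Since $P(H)\geq0$, the operator $(Q\pm i)(Q\mp i)=P(H)+1$ maps $\cD^\infty$ onto itself. The ranges of $Q\pm i$ are therefore dense, and $Q$ is essentially self-adjoint.

The matrix elements $Q_{l'l}$ intertwine $h_l$ and $h_{l'}$. Take $\psi=g(r)e^{i\kappa r}e^{il\varphi}$ with $0\neq g\in C_0^\infty(0,\infty)$. As $\kappa\to\infty$,
$$
\|Q\psi\|^2=(\psi,P(H)\psi)=O(\kappa^{2n})\,,
$$
so every $Q_{l'l}$ has order at most $n$. By (I), only finitely many of them are nonzero for a given $l$. Thus $Q\cT\subset\cT$.

Now let $\psi$ be admissible, and let $\chi(r)$ be a smooth cutoff with bounded support, equal to one near the origin. Then $\chi\psi\in\cD(H)$ and $(H-E)\chi\psi\in\cT$, so $\chi\psi\in\cD^\infty$. The equality $(f,Q\chi\psi)=(Qf,\chi\psi)$ for $f\in\cT$ shows that $Q$ acts on $\chi\psi$ by its differential expression. The solution $Q\psi$ therefore coincides near the origin with the vector $Q\chi\psi\in\cD(H)$, and is admissible.

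\medskip
\textit{\textbf{Proof of (II), converse}}. Let $Q$ be one of the given operators, acting as a differential expression. Take $f\in\cT$, a non-real $E$, and $\psi=(H-E)^{-1}f$. The function $\psi$ has finitely many partial waves, all smooth for $r>0$. Near the origin it is an admissible solution, and at infinity it decays exponentially with all its derivatives. By (I) the coefficients of $Q$ are polynomials in $1/r$. Since $Q$ preserves admissibility, $Q\psi$ has the same properties as $\psi$. Hence $Q\psi\in\cD(H)$ and $(H-E)Q\psi=Qf$, that is,
\begin{equation}\label{res}
Q\,(H-E)^{-1}f=(H-E)^{-1}Qf\,.
\end{equation}

Let ${\cal C}$ be the span of the vectors $(H-E)^{-1}f$ with $f\in\cT$ and ${\rm Im}\,E>0$. It contains $\cT$ and is invariant under $H$ and $Q$. The relations (\ref{susy}) hold on it, being identities between differential expressions.

The operator $Q$ is symmetric on ${\cal C}$. Indeed, let $\phi=(H-E')^{-1}g$ and $\psi=(H-E)^{-1}f$ be two of the spanning vectors. Then $G=(H-\bar E')^{-1}(H-E)^{-1}$ is a linear combination of two resolvents. Using (\ref{res}), and integrating by parts against the compactly supported $g$, we get
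$$
(\phi,Q\psi)=(g,GQf)=(g,QGf)=(Qg,Gf)=(Q\phi,\psi)\,.
$$

Let $q$ be a polynomial of degree $m$ with simple roots in the upper half-plane. By partial fractions, $q(H)^{-1}\cT\subset{\cal C}$. As $\cT$ is dense, ${\cal C}$ is dense in $\cD(H^m)$ in the graph norm. On ${\cal C}$ we have
$$
\|H^mQ\psi\|^2=(H^m\psi,P(H)H^m\psi)\,.
$$
So $Q$ extends continuously to a map $\cD(H^{m+n})\to\cD(H^m)$ for every $m$, and hence to a map $\cD^\infty\to\cD^\infty$. Symmetry and the relations (\ref{susy}) persist by continuity.

\medskip
\textit{\textbf{Integer flux}}. For $\alpha=0$ only the wave $l=0$ needs a boundary condition. The free Hamiltonian is supersymmetric \cite{CFJP}. For any other extension the admissible $s$-wave is $\psi=c_1{\cal J}_0(kr)+c_2{\cal Y}_0(kr)$ with $c_2\neq0$. The dilatation and cutoff arguments above still apply. They show that $Q_{l0}$ has coefficients polynomial in $1/r$, and that $Q_{l0}\psi$ is a multiple of ${\cal J}_l(kr)$ for $l\neq0$.

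Analytic continuation around $r=0$ adds a nonzero multiple of ${\cal J}_0$ to $\psi$ and leaves ${\cal J}_l$ unchanged. Hence $Q_{l0}{\cal J}_0(kr)=0$ for all $k>0$, and $Q_{l0}=0$. The supercharges thus act in the $s$-wave as nonzero scalar differential operators with constant leading coefficients. Two such operators cannot anticommute. For integer flux, therefore, only the free Hamiltonian is supersymmetric.

\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
\section*{Appendix B}

\textit{\textbf{Domain of the superconformal algebra}}. For $\alpha=1/2$, let ${\cal L}_s$ be the finite-dimensional span of the functions
$$
r^{|j|+2m}e^{-r^2/2}e^{il\varphi},\qquad m=0,1,\dots,\qquad |j|+2m\leq s\,,
$$
and let ${\cal L}=\bigcup_s{\cal L}_s$. This space is dense by the completeness of the Laguerre functions. It lies in $\cD(H^{AB}_{1/2})$ and is invariant under $H$, so it lies in $\cD^\infty$.

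The operators $\Sigma$, $\tau_i$ and $\cZ$ preserve each ${\cal L}_s$. The operators $Q_a$ and $S_a$ change $|j|$ to $|j|\pm1$, and act on the radial function as multiples of $\partial_r\mp|j|/r$ and of $r$. They therefore map ${\cal L}_s$ to ${\cal L}_{s+1}$. Thus ${\cal L}$ is invariant under all the generators, and (\ref{D21}) holds on it.

On ${\cal L}_s$ the symmetric operator $H+r^2=Q_a^2+S_a^2$ (no summation) is triangular, with eigenvalues $2(|j|+2m)+2\leq2s+2$. Hence $Q_a$ and $S_a$ have norm at most $\sqrt{2s+2}$ on ${\cal L}_s$. Since $H$, $K$ and $D$ are quadratic in them, each generator $Y$ satisfies $\|Y^m\psi\|\leq C_\psi^{m+1}\,m!$ for $\psi\in{\cal L}$. A symmetric operator with a dense invariant domain of analytic vectors is essentially self-adjoint, by Nelson's theorem \cite{RS}. This applies to all the generators.

\medskip
\textit{\textbf{Superconformal supercharges are radially local}}. Let $Q:\cD^\infty\to\cD^\infty$ be symmetric and obey (\ref{double}). By symmetry, the form $(ge^{il'\varphi},Qfe^{il\varphi})$ is continuous in each of $f,g\in C_0^\infty(0,\infty)$. By the Schwartz kernel theorem it has a distributional kernel $\kappa(r,r')$.

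Condition (\ref{double}) says that $(r^2-r'^2)^2\kappa=0$, and so $(r-r')^2\kappa=0$. The kernel is then a combination of $\delta(r-r')$ and $\delta'(r-r')$, whose coefficients are distributions in $r$. Consequently $Q_{l'l}f=w_0f+w_1f'$ for some distributions $w_0$, $w_1$. The partial waves of vectors in $\cD^\infty$ are smooth for $r>0$. Choosing $f$ locally equal to $1$, and then to $r$, we see that $w_0$ and $w_1$ are smooth. This proves (\ref{local}).

\end{document}
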